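\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fT}{\mathfrak T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Divergent averages in strictly ergodic actions]
{The sets along which strictly ergodic actions have divergent averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37B05, 37B10, 37A30, 03E15}

\begin{abstract}
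Pavlov and Lima showed that, along any infinite set $P\subset\Z^d$ of zero upper Banach density, the averages of a continuous function can diverge on a residual subset of a totally strictly ergodic action. We characterize all sets with this property. Along every other set the averages always converge uniformly. The sets of the first kind form a complete analytic family, so they admit no Borel criterion. More generally, for each free ergodic action of a countably infinite amenable group, we determine the sequences of finite sets along which averages diverge residually in some strictly ergodic model. The model can be chosen topologically mixing, and symbolic if the entropy is finite.
\end{abstract}

\maketitle

\section{Introduction}

Ergodic theorems describe almost every orbit of a measure-preserving action. When the action is continuous and has only one invariant measure, the usual averages of a continuous function converge at every point, and even uniformly. Such actions are abundant. Hahn and Katznelson \cite{HK} found strictly ergodic (that is, minimal and uniquely ergodic) subshifts of positive entropy, and by the Jewett--Krieger theorem every ergodic transformation has a strictly ergodic model. Lehrer \cite{Le} showed that, for aperiodic transformations, the model may be taken topologically mixing.

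The picture changes when the orbit is sampled along a subset of times. Polynomial averages of bounded functions converge almost everywhere, by a theorem of Bourgain \cite{Bo}, and Bergelson \cite{B} asked for a counterpart in the sense of Baire category. Pavlov \cite{P1} proved that there is none: for each sequence of zero upper Banach density there is a totally strictly ergodic, topologically mixing system in which the averages of a continuous function diverge on a residual set. He also built such systems with points that do not recur along the sequence. Lima \cite{Li} obtained both phenomena for totally strictly ergodic $\Z^d$-actions of arbitrarily large entropy. Later, Pavlov \cite{P2} and Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{KLMPR} showed that arbitrary data on a set of integers of zero upper Banach density can be interpolated in minimal, and even strictly ergodic, systems of zero entropy.

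For dense sets of times, the closest results concern Boshernitzan's problem of describing the bounded sequences that are orthogonal to all uniquely ergodic systems. It was studied by Conze, Downarowicz and Serafin \cite{CDS} and solved, in terms of joinings, by G\'orska, Lema\'nczyk and de la Rue \cite{GLR}. There, as in \cite{ALR,AKLR}, a correlation is realized by one point, obtained by concatenating long pieces of orbits. The orbit closure of this point need not be minimal.

In this work we find the exact range of validity of the divergence theorem of Pavlov and Lima, and we prescribe the measure-preserving action as well. Let $G$ be a countably infinite amenable group with identity $e$, and let $(P_n)$ be a sequence of non-empty finite subsets of $G$ with $|P_n|\to\infty$. Write
$$A_nf(x)=\frac1{|P_n|}\sum_{g\in P_n}f(T^gx).$$
An infinite set $P\subset\Z^d$ is identified with the sequence $P_n=P\cap(-n,n)^d$, $n$ large. There turn out to be exactly two sources of divergence. To describe them, let $\Omega=\{0,1\}^G\setminus\{0\}$, with the shift $(\sigma^g\omega)(h)=\omega(hg)$, and let $\Omega_1=\{\omega\,;\,\omega(e)=1\}$. A {\it Furstenberg measure} of $(P_n)$ is a vague limit point of the measures
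$$\kappa_n=\frac1{|P_n|}\sum_{g\in G}\delta_{\sigma^g\one_{P_n}}$$
on the locally compact space $\Omega$. It is invariant and gives mass one to $\Omega_1$, but its total mass may be infinite.

\begin{definition}
A {\it sparse part} of $(P_n)$ is a set $D\subset G$ of zero upper Banach density such that $\limsup_n|D\cap P_n|/|P_n|>0$.

Given an ergodic action $Y=(Y,\mu,T)$, let $\cN(Y)$ be the set of probabilities $\nu\ll\mu$ of the form $\nu=\rho(\,\cdot\times\Omega_1)$, where $\rho$ is an invariant measure on $Y\times\Omega$ whose projection to $\Omega$ is a Furstenberg measure. Product measures show that $\mu\in\cN(Y)$. We say that $(P_n)$ {\it correlates with} $Y$ if $\cN(Y)\ne\{\mu\}$.
\end{definition}

Our main results are the following.

\begin{theorem}\label{thm Zd}
Let $d\ge1$. Every infinite set $P\subset\Z^d$ has exactly one of the following properties.
\begin{enumerate}[\rm(I)]
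\item In every totally uniquely ergodic $\Z^d$-action, the averages $A_nf$ of every continuous function $f$ converge uniformly to its integral.
\item There are totally strictly ergodic, topologically mixing subshifts of arbitrarily large entropy in which the averages of some continuous function diverge on a residual set.
\end{enumerate}
Property {\rm(II)} holds if and only if $P$ has a sparse part or correlates with a totally ergodic action.
\end{theorem}

A set of zero upper Banach density is a sparse part of itself, so this contains \cite[Theorem 1.2]{Li}. But (II) also holds for certain syndetic sets, of any given density in $(0,1)$; see Subsection \ref{sub furstenberg}. Theorem \ref{thm Zd} comes from a criterion that is valid for each action separately.

\begin{theorem}\label{thm criterion}
For a free ergodic $G$-action $Y$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $Y$ has a topologically mixing, strictly ergodic model in which the averages $A_nf$ of some continuous function diverge on a residual set.
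\item $Y$ has a uniquely ergodic model in which the averages of some continuous function do not converge uniformly to its integral.
\item $(P_n)$ has a sparse part or correlates with $Y$.
\end{enumerate}
If $Y$ has finite entropy, the model in {\rm(a)} can be taken to be a subshift.
\end{theorem}

For sets of integers of positive lower density, the equivalence of (b) and (c) is essentially known; see \cite{AKLR} and \cite[Proposition D]{GLR}. The main implication is (c)$\Rightarrow$(a).

One might hope to replace the condition in Theorem \ref{thm Zd} by a test made of countably many limits of densities or exponential sums. This cannot be done.

\begin{theorem}\label{thm analytic}
The sets with property {\rm(II)} form a complete analytic subset of $\{0,1\}^{\Z^d}$. In particular, this family is not Borel.
\end{theorem}

The construction also gives the size of the oscillation and an interpolation property. We identify measures $\nu\ll\mu$ on $Y$ with their images in a model.

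\begin{theorem}\label{thm model}
Let $Y$ be a free ergodic $G$-action, let $D\subset G$ have zero upper Banach density and let $\delta>0$. Then $Y$ has a zero-dimensional, topologically mixing, strictly ergodic model $X$, which is a subshift if $Y$ has finite entropy, with the following properties.
\begin{enumerate}[\rm(a)]
\item For a residual set of $x\in X$ and every $f\in C(X)$,
$$\limsup_{n\to\infty}A_nf(x)\ge\sup_{\nu\in\cN(Y)}\int f\,d\nu,\qquad
\liminf_{n\to\infty}A_nf(x)\le\inf_{\nu\in\cN(Y)}\int f\,d\nu .$$
Both are equalities if $(P_n)$ has no sparse part. If $|P_n\cap hP_n|=o(|P_n|)$ for all $h\ne e$, the upper and lower limits are $\max f$ and $\min f$.
\item There is a clopen set $V$ of measure less than $\delta$ such that, for every $b:D\to\{0,1\}$, some $x\in X$ satisfies $\one_V(T^gx)=b(g)$ for all $g\in D$. The points that satisfy this for all but finitely many $g\in D$ are dense.
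\end{enumerate}
\end{theorem}

The last case of (a) includes the squares and, by Brun's sieve, the primes. Thus every aperiodic ergodic transformation has a strictly ergodic model in which the averages along the primes of {\it every} non-constant continuous function diverge residually. Part (b) strengthens the non-recurrence theorem \cite[Theorem 1.3]{Li}, and in this stronger form the density hypothesis is necessary.

\begin{theorem}\label{thm recurrence}
If $P\subset G\setminus\{e\}$ has zero upper Banach density, then every free ergodic $G$-action has a topologically mixing, strictly ergodic model in which $x\notin\overline{\{T^gx\,;\,g\in P\}}$ for uncountably many $x$. If $P\subset\Z^d$ has positive upper Banach density, then there is a free totally ergodic $\Z^d$-action such that $\{T^gx\,;\,g\in P\}$ is dense for every point $x$ of every strictly ergodic model.
\end{theorem}

We start from any strictly ergodic model and consider configurations made of pieces of its orbits. We then paste larger and larger portions of these configurations into the true orbits, at rare marker positions. Inserting blocks at markers to obtain minimality is a known technique \cite{D,FH1}. The difficulty is that prescribed pieces must survive the insertions, and that the cuts must not accumulate and destroy unique ergodicity. We paste the large portions first, and we paste only where there is no cut nearby. As a result, a window of a given scale sees at most one insertion of a larger scale. To realize the measures in $\cN(Y)$ we use a randomized, $\sigma$-finite form of the lifting arguments of \cite{CDS,KKLR}.

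\section{Preliminaries}

Fix a left F\o lner sequence $(F_n)$ of $G$ and finite sets $e\in E_1\subset E_2\subset\cdots$ with union $G$. The {\it upper Banach density} of $D\subset G$ is
$$d^*(D)=\inf_F\sup_{a\in G}\frac{|D\cap Fa|}{|F|}=\lim_{n\to\infty}\sup_{a\in G}\frac{|D\cap F_na|}{|F_n|},$$
where $F$ runs over the non-empty finite sets; see \cite[Section 2]{DHZ}. Functions in $C(X)$ are real-valued.

\subsection{Group actions and models}

Actions satisfy $T^{gh}=T^gT^h$. A measure-preserving action on a standard probability space is {\it free} if almost every point has trivial stabilizer. A {\it model} of it is a continuous action on a compact metric space, with an invariant measure that makes the two actions isomorphic. The word {\it totally} means that a property holds for every subgroup of finite index. An action is {\it topologically mixing} if, for non-empty open sets $U,U'$, we have $T^gU\cap U'\neq\emptyset$ for all but finitely many $g$.

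In a uniquely ergodic action, the F\o lner averages of continuous functions converge uniformly. Such an action is minimal exactly when its measure has full support. We use the Jewett--Krieger theorem in the following form.

\begin{theorem}[\cite{FH2,R,W}]\label{thm JK}
Every free ergodic $G$-action has a zero-dimensional strictly ergodic model. If the entropy is finite, the model can be taken to be a subshift on a finite alphabet.
\end{theorem}

\begin{lemma}\label{lem total}
A strictly ergodic model of a totally ergodic action is totally strictly ergodic.
\end{lemma}

\begin{proof}
Let $\lambda$ be a probability invariant under a subgroup $H$ of finite index. The average of its finitely many translates is $G$-invariant, and hence is the invariant measure $\mu$. So $\lambda\ll\mu$, and $\lambda=\mu$ because $\mu$ is ergodic for $H$. As $\mu$ has full support, $H$ acts minimally.
\end{proof}

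\subsection{Furstenberg measures}\label{sub furstenberg}

Each $\kappa_n$ is invariant and gives mass one to the compact open set $\Omega_1$, whose translates cover $\Omega$. Hence every subsequence of $(\kappa_n)$ has a vague limit point. If $\rho$ is invariant and $\rho(\,\cdot\times\Omega_1)\ll\mu$, then $\rho(N\times\Omega)=0$ for every $\mu$-null set $N$. Thus $\cN(Y)$ is preserved by isomorphisms.

\begin{lemma}\label{lem limit}
Suppose that $(P_n)$ has no sparse part. Let $X$ be uniquely ergodic with measure $\mu$, and let $x_n\in X$. Then every weak-star limit point $\nu$ of the measures $\nu_n=|P_n|^{-1}\sum_{g\in P_n}\delta_{T^gx_n}$ belongs to $\cN(X)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\nu_n\to\nu$ and the invariant measures
$$\frac1{|P_n|}\sum_{g\in G}\delta_{(T^gx_n,\,\sigma^g\one_{P_n})}$$
converge vaguely on $X\times\Omega$. Their limit $\rho$ is invariant, projects to a Furstenberg measure and satisfies $\rho(\,\cdot\times\Omega_1)=\nu$. It remains to prove that $\nu\ll\mu$.

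If this fails, there is a compact set $C$ with $\mu(C)=0$ and $\nu(C)=2c>0$. Let $U_j$ be the open $1/j$-neighborhood of $C$. Along our subsequence, $\liminf\nu_n(U_j)\ge2c$. Since $|P_n|\to\infty$, we can choose $n_1<n_2<\cdots$ inductively so that
$$D_j=\{g\in P_{n_j}\,;\,T^gx_{n_j}\in U_j\}\setminus E_j(D_1\cup\dots\cup D_{j-1})$$
has at least $c|P_{n_j}|$ elements. We get a contradiction by showing that $D=\bigcup_jD_j$ has $d^*(D)=0$.

Given $\eps>0$, take a continuous $\varphi\ge0$ with $\int\varphi\,d\mu<\eps$ and $\varphi\ge1$ near $C$. Take a F\o lner set $F$ over which all averages of $\varphi$ are less than $\eps$. Let $j_0$ be such that $\varphi\ge1$ on $U_{j_0}$ and $FF^{-1}\subset E_{j_0}$. A translate $Fa$ meets at most one $D_j$ with $j\ge j_0$, and for this $j$
$$|D_j\cap Fa|\le\sum_{g\in F}\varphi(T^gT^ax_{n_j})<\eps|F|.$$
The remaining sets $D_j$ have finite union, so $d^*(D)\le\eps$.
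\end{proof}

Suppose that $P\subset\Z^d$ has positive lower density along the cubes $(-n,n)^d$. Then it has no sparse part, and its Furstenberg measures are the measures $\eta|_\Omega/\eta(\Omega_1)$, where $\eta$ is a limit point of the usual empirical measures of $\one_P$. In this case, $P$ correlates with $Y$ exactly when $\Omega_1$ fails to be independent of $Y$ in some joining of $Y$ with some such $\eta$.

For example, let $1,\theta_1,\dots,\theta_d$ be rationally independent, so that the rotation action
\begin{equation}\label{eq rotation}
T^gy=y+g\cdot\theta,\qquad y\in\T,\ g\in\Z^d,
\end{equation}
is free and totally ergodic. If $I$ is an arc of length in $(0,1)$, the syndetic set $P=\{g\,;\,g\cdot\theta\in I\}$ correlates with it, through the joining given by the coding $y\mapsto(\one_I(T^gy))_g$. So $P$ has property (II).

\subsection{Tilings and thin families}

\begin{theorem}[{\cite[Section 5]{DHZ}}]
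There are partitions $\cT_1,\cT_2,\dots$ of $G$ into finite sets, called tiles, such that:
\begin{enumerate}[\rm(i)]
\item the tiles of $\cT_m$ are right translates of finitely many sets;
\item each tile of $\cT_{m+1}$ is a union of tiles of $\cT_m$;
\item for every finite $K\subset G$,
$$\eps_m(K):=\max_{C\in\cT_m}\frac{|\{g\in C\,;\,Kg\not\subset C\}|}{|C|}\longrightarrow0\quad\text{as }m\to\infty.$$
\end{enumerate}
\end{theorem}

In $\Z^d$, dyadic cubes will do. The collection $\cS_m=\{Cg^{-1}\,;\,g\in C\in\cT_m\}$ is finite; let $H_m$ be its union. Consider any right translate of $\cT_m$, and denote its tile through $g$ by $C(g)$. The tiles that meet $F_n$ lie in $H_mF_n$, and so
\begin{equation}\label{eq boundary}
|\{g\in F_n\,;\,Kg\not\subset C(g)\}|\le\eps_m(K)|H_mF_n|=(\eps_m(K)+o(1))|F_n|
\end{equation}
as $n\to\infty$, uniformly over the translates.

For a partition $\cQ$ of $G$, let $\partial_h\cQ$ be the set of $g$ such that $g$ and $hg$ lie in different cells.

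\begin{definition}
A family $\fQ$ of partitions of $G$ is {\it thin} if, for every $h\in G$,
$$\lim_{n\to\infty}\ \sup_{\cQ\in\fQ,\ a\in G}\frac{|\partial_h\cQ\cap F_na|}{|F_n|}=0.$$
\end{definition}

A thin family remains thin after adding all right translates and all coarsenings of its members. If $\fQ_1,\fQ_2$ are thin, so are their union and the family of joins $\cQ_1\vee\cQ_2$ with $\cQ_i\in\fQ_i$. Write $\langle J\rangle$ for the partition $\{J,G\setminus J\}$. The partitions $\langle\{a\}\rangle$, $a\in G$, clearly form a thin family.

\begin{lemma}\label{lem thin}
\begin{enumerate}[\rm(a)]
\item If $d^*(D)=0$, the partition $\cQ_D$ into $G\setminus D$ and the singletons of $D$ forms a thin family.
\item Let $(N_m)$ be any sequence of positive integers. Let $\fT$ be the family of partitions which, for some $m$, consist of at most $N_m$ tiles of a right translate of $\cT_m$ and of the complement of their union. Then $\fT$ is thin.
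\item There are finite sets $J_m\supset E_m$ such that $\{\langle J_m\rangle\,;\,m\ge1\}$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial_h\cQ_D\subset D\cup h^{-1}D$ and $|h^{-1}D\cap F_na|\le|D\cap F_na|+|hF_n\setminus F_n|$.

(b) Given $h$ and $\eps$, take $m_0$ with $\eps_{m_0}(\{h\})<\eps$. The partitions with $m\ge m_0$ are coarser than translates of $\cT_{m_0}$, so \eqref{eq boundary} bounds their boundaries. For those with $m<m_0$, the cardinality of $\partial_h\cQ$ is bounded.

(c) Let $J_m$ be the union of the tiles of $\cT_m$ that meet $E_m$, and apply (b).
\end{proof}

\section{Main Constructions}

In this section $(Z,\mu,T)$ is the model of $Y$ given by Theorem \ref{thm JK}. The measure $\mu$ has full support and, by freeness, no atoms. Let $\gamma$ be the partition of $Z$ by the symbol at $e$ if $Z$ is a subshift, and the trivial partition otherwise.

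\subsection{Patchworks}

\begin{definition}
A {\it patchwork} $w$ consists of a partition of $G$, of {\it values} $\xi:G\to Z$ and of {\it colors} $c:G\to\{0,1,2\}$, such that:
\begin{enumerate}[(i)]
\item $\xi(hg)=T^h\xi(g)$ whenever $g$ and $hg$ lie in the same cell;
\item $c(g)=0$ unless $\{g\}$ is a cell.
\end{enumerate}
It is {\it uncolored} if $c\equiv0$. Its restriction $w|_E$ to $E\subset G$ consists of the induced partition of $E$ and of $\xi|_E$ and $c|_E$.
\end{definition}

Colors will only be needed to obtain a subshift. Viewing partitions as equivalence relations, the set $\cW$ of patchworks is closed in $\{0,1\}^{G\times G}\times Z^G\times\{0,1,2\}^G$. It is thus a zero-dimensional compact metric space. The group acts on it by the shift $\sigma$: the data of $\sigma^aw$ at sites $g,g'$ are those of $w$ at $ga,g'a$. For $z\in Z$, let $\iota(z)$ be the patchwork with one cell and with values $T^gz$. The map $\iota$ is an equivariant homeomorphism onto the set of patchworks with one cell.

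\begin{proposition}\label{prop main}
Let $\fQ$ be a non-empty thin family, and let $\Xi$ be the set of uncolored patchworks with partition in $\fQ$. There exist a strictly ergodic subsystem $X\subset\cW$, an invariant conull Borel set $Z_\infty\subset Z$, an equivariant Borel injection $\pi:Z_\infty\to X$, a map $\Phi:\Xi\to X$, Borel sets $Z_k\uparrow Z_\infty$ and finite sets $L_k\ni e$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\{g\}$ is a cell of $w\in\Xi$, then $w$ and $\Phi(w)$ have the same value at $g$.
\item If $w\in\Xi$, $z\in Z_k$ and $(\sigma^gw)|_{L_k}=\iota(z)|_{L_k}$, then $\dist(\sigma^g\Phi(w),\pi(z))\le1/k$.
\item If $Z$ is a subshift, there is a finite clopen partition $\beta$ of $X$ whose names separate the points of $\pi(Z_\infty)$.
\end{enumerate}
\end{proposition}

In particular, $(X,\pi_*\mu)$ is a model of $Y$. The proof occupies the next three subsections.

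Let $\Xi'$ be the set of all patchworks whose partition is a right translate of a coarsening of
$$\cQ\vee\langle J_m\rangle\vee\langle\{a\}\rangle\vee\langle\{b\}\rangle,\qquad\cQ\in\fQ,\ m\ge1,\ a,b\in G.$$
The set $\Xi'$ is invariant and contains $\iota(Z)$, and its partitions form a thin family. Hence, for each $h$, the clopen set of patchworks that separate $e$ from $h$ is null for every invariant measure on $\overline{\Xi'}$. Such a measure is therefore carried by $\iota(Z)$. It follows that $\overline{\Xi'}$ is uniquely ergodic, with measure $\iota_*\mu$.

Fix successively finer finite clopen partitions $\alpha_k$ of $\cW$, where $\alpha_0$ is trivial and the atoms of $\alpha_k$ have diameter at most $1/k$. Fix finite sets $E_k'\supset E_k$ such that the atom of $\alpha_k$ containing $w$ depends only on $w|_{E'_k}$.

\subsection{The inductive step}

We define continuous equivariant maps $\Psi_k:\cW\to\cW$ and put
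$$\Phi_k=\Psi_1\circ\Psi_2\circ\dots\circ\Psi_k .$$
Note that the map defined last is applied first. We also define finite sets $L_k$ such that the $\alpha_k$-atom of $\Phi_k(w)$ depends only on $w|_{L_k}$. Start with $\Phi_0=\mathrm{id}$ and $L_0=\{e\}$. Suppose that $k\ge1$ and that the earlier steps are done.

\medskip\noindent{\it Patterns.}
Choose finitely many $w_{k,i}\in\Xi$ such that each atom of $\alpha_{k-1}$ that meets $\Phi_{k-1}(\Xi)$ contains some $\Phi_{k-1}(w_{k,i})$. Choose sites $a_{k,i}\ne b_{k,i}$ outside $L_{k-1}$ so that
\begin{equation}\label{eq flags}
\text{the elements }b_{j,i}a_{j,i}^{-1},\ j\le k,\text{ are distinct for distinct pairs }(j,i).
\end{equation}
Let $I_k$ be one of the sets $J_m$ that contains $L_{k-1}$ and all the sites $a_{k,i},b_{k,i}$. The pattern $v_{k,i}$ is $w_{k,i}|_{I_k}$, modified by making $\{a_{k,i}\}$ and $\{b_{k,i}\}$ cells with colors $1$ and $2$, respectively. Put $K_k=I_kI_k^{-1}I_k$.

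\medskip\noindent{\it Markers.}
Choose disjoint non-empty clopen sets $M_{k,i}\subset Z$, with union $M_k$, such that:
\begin{enumerate}
\item[(M1)] $T^hM_k\cap M_k=\emptyset$ for all $h\in K_k^{-1}K_k\setminus\{e\}$;
\item[(M2)] for each $i$ and each $g\in I_k$, the set $T^gM_{k,i}$ lies in one atom of $\gamma$;
\item[(M3)] the set $B_k=\{z\,;\,T^gz\in M_k\text{ for some }g\in I_k^{-1}L_{k-1}\}$ has measure less than $2^{-k-1}$, and less than $2^{-k-1}\mu(M_{j,i})$ for all $j<k$ and all $i$.
\end{enumerate}
It suffices to take small neighborhoods of points that have trivial stabilizers and lie in distinct orbits.

\medskip\noindent{\it Pasting.}
A site $g$ is {\it active of type $(k,i)$} for $w\in\cW$ if $K_kg$ lies in one cell of $w$ and $\xi(g)\in M_{k,i}$. For fixed $k$ and $w$, the sets $K_kg$ with $g$ active are disjoint. Indeed, if $K_kg$ meets $K_kg'$, then $g'=hg$ with $h\in K_k^{-1}K_k$ and the two sites lie in the same cell. So $\xi(g')=T^h\xi(g)$, and $h=e$ by (M1).

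To obtain $\Psi_k(w)$, for each active site $g$ of type $(k,i)$ we remove $I_kg$ from its cell and place a copy of $v_{k,i}$ there, so that $(\sigma^g\Psi_k(w))|_{I_k}=v_{k,i}$. The cells of each copy become new, separate cells. Nothing else is changed. The map $\Psi_k$ is equivariant, and it is continuous because being active is a clopen condition. Moreover,
\begin{equation}\label{eq local}
\Psi_k(w)|_E\text{ depends only on }w|_{R_kE},\quad\text{where }R_k=K_kI_k^{-1}\ni e.
\end{equation}

\medskip\noindent{\it The next scale.}
Put $\Lambda_k=R_k\cdots R_1E'_k$. The $\alpha_k$-atom of $\Phi_k(w)$ depends only on $w|_{\Lambda_k}$. As $\overline{\Xi'}$ is uniquely ergodic, there is a F\o lner set $F^{(k)}$ such that, for every union $A$ of atoms of $\alpha_k$,
\begin{equation}\label{eq uniform}
\Bigl|\frac1{|F^{(k)}|}\sum_{g\in F^{(k)}}\one_A(\sigma^gx)-(\Phi_k\circ\iota)_*\mu(A)\Bigr|\le\frac1k
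\end{equation}
whenever $x\in\Phi_k(\Xi')$. We finish the step by setting $L_k=I_k\cup\Lambda_k\cup\Lambda_kF^{(k)}$. Then \eqref{eq uniform} holds for $x=\Phi_k(w)$ as soon as $w$ agrees on $L_k$ with an element of $\Xi'$. Note also that $L_{k-1}\subset I_k\subset L_k$.

\begin{lemma}\label{lem window}
Let $j\ge1$ and $w\in\cW$.
\begin{enumerate}[\rm(a)]
\item If a copy pasted by $\Psi_j$ into $w$ meets $I_ja$, then $\Psi_j(w)$ agrees on $I_ja$ with a patchwork obtained by pasting this single copy into some $\iota(z)$. The latter patchwork belongs to $\Xi'$.
\item If $z\notin B_j$, $L\subset L_{j-1}$ and $w|_L=\iota(z)|_L$, then $\Psi_j(w)|_L=\iota(z)|_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g$ is active and $I_jg$ meets $I_ja$, then $I_ja\subset K_jg$. The set $K_jg$ meets no other copy, and $w$ agrees on it with $\iota(T^{g^{-1}}\xi(g))$. The last assertion follows from the definitions of $v_{j,i}$ and $\Xi'$.

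(b) Suppose that $g$ is active and that $I_jg$ contains some $l\in L$. Then $g\in I_j^{-1}L_{j-1}$, and $g$ and $l$ lie in the same cell of $w$. Since $\xi(l)=T^lz$, we get $T^gz=\xi(g)\in M_j$. This contradicts $z\notin B_j$. So no copy meets $L$.
\end{proof}

\subsection{Strict ergodicity}

The set $B=\bigcup_jB_j$ has $\mu(B)<1/2$. By the Borel--Cantelli lemma and the mean ergodic theorem, there is an invariant conull Borel set $Z_\infty$ whose points lie in only finitely many $B_j$ and visit $B$ with frequency $\mu(B)$ along a fixed subsequence of $(F_n)$. Put $Z_k=Z_\infty\setminus\bigcup_{j>k}B_j$ for $k\ge0$. By Lemma \ref{lem window}(b), for $z\in Z_k$ and $l>k$,
\begin{equation}\label{eq stable}
w|_{L_k}=\iota(z)|_{L_k}\quad\Longrightarrow\quad\Psi_{k+1}\cdots\Psi_l(w)|_{L_k}=\iota(z)|_{L_k}.
\end{equation}
Consequently, for $z\in Z_\infty$ and $k\ge0$, the limit
$$y_k(z)=\lim_{l\to\infty}\Psi_{k+1}\cdots\Psi_l(\iota(z))$$
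exists. Indeed, if $k'>k$ and $z\in Z_{k'}$, then \eqref{eq local} and \eqref{eq stable} show that the restriction to $E_{k'}$ is the same for all $l\ge k'$.

Define $\pi=y_0$. This map is Borel and equivariant. By \eqref{eq stable} with $k=0$, the value of $\pi(z)$ at $g$ is $T^gz$ whenever $T^gz\notin B$. Any two points of $Z_\infty$ have such a $g$ in common, because $\mu(B)<1/2$. Hence $\pi$ is injective. Let $X$ be the support of $\pi_*\mu$. After removing an invariant null set, we may assume that $\pi(Z_\infty)\subset X$.

Let $l>k$. Since $L_k\subset I_j$ for all $j>k$, repeated use of Lemma \ref{lem window}(a) shows that $\Psi_{k+1}\cdots\Psi_l(\iota(z))$ agrees on $L_k$ with an element of $\Xi'$. So \eqref{eq uniform} holds for $x=\Phi_l(\iota(z))$. Being a closed condition, it holds for all $x\in X$. Integrating, we see that two invariant probabilities on $X$ differ by at most $2/k$ on every union of atoms of $\alpha_k$. Therefore $X$ is uniquely ergodic. Its measure has full support, so $X$ is strictly ergodic.

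Next we show that every atom $A$ of $\alpha_{k-1}$ that meets $\Phi_{k-1}(\Xi)$ also meets $X$. Take $i$ with $\Phi_{k-1}(w_{k,i})\in A$. By (M3) there is a point $z\in M_{k,i}\cap Z_k$. The site $e$ is active for $\iota(z)$, so $\Psi_k(\iota(z))$ agrees with $w_{k,i}$ on $L_{k-1}$. Thus $\Phi_k(\iota(z))\in A$. By \eqref{eq stable}, $\pi(z)$ lies in the same atom of $\alpha_k$ as $\Phi_k(\iota(z))$, and so $\pi(z)\in A$.

For $w\in\Xi$ we thus have $\dist(\Phi_k(w),X)\le1/k$. Let $\Phi(w)\in X$ be any limit point of the sequence $(\Phi_k(w))$. No $\Psi_k$ alters a singleton cell, which gives (i). Under the hypotheses of (ii), \eqref{eq stable} places $\sigma^g\Phi_l(w)$ and $\Phi_l(\iota(z))$ in the $\alpha_k$-atom of $\Phi_k(\iota(z))$ for every $l\ge k$. Passing to the limit gives (ii).

\subsection{A finite generator}

Let $\beta$ record the color at $e$ and the $\gamma$-atom of the value at $e$. Fix $z\in Z_\infty$ and write $y_k=y_k(z)$. Then $y_{k-1}=\Psi_k(y_k)$, and $y_k$ agrees with $\iota(z)$ on $L_k$ for large $k$. We claim that $g$ is active of type $(k,i)$ for $y_k$ if and only if $y_{k-1}$ has color $1$ at $a_{k,i}g$ and color $2$ at $b_{k,i}g$.

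One direction is the definition of $\Psi_k$. Conversely, suppose that these colors occur. As $\iota(z)$ is uncolored, there is a least $j\ge k$ such that a copy pasted by $\Psi_j$ into $y_j$ meets $I_kg$. Say this copy is pasted at a site $g'$ of type $(j,i')$. The patchworks $y_{k-1}$ and $y_{j-1}$ agree on $I_kg\subset I_jg$. By Lemma \ref{lem window}(a), both colored sites belong to the copy, so
$$a_{k,i}g=a_{j,i'}g'\quad\text{and}\quad b_{k,i}g=b_{j,i'}g'.$$
By \eqref{eq flags}, $(j,i')=(k,i)$, and then $g'=g$. This proves the claim.

So the $\beta$-name of $y_{k-1}$ determines the sites where $\Psi_k$ has pasted, and their types. The erased regions were uncolored, and by (M2) their $\gamma$-symbols are determined by the types. Hence the $\beta$-name of $y_{k-1}$ determines that of $y_k$. By induction, the $\beta$-name of $\pi(z)$ determines those of all the $y_k$, and therefore the $\gamma$-name of $z$. This proves (iii) and completes the proof of Proposition \ref{prop main}.

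\subsection{Proof of Theorem \ref{thm model}}

We first choose the thin family. For a finite set $S$ and a non-zero $u\in\{0,1\}^S$, let $[u]\subset\Omega$ be the corresponding cylinder, which is compact and open. Let $\mathcal U_S$ be the set of $u\in\{0,1\}^S$ with $u(e)=1$. For fixed $m$, the vectors $(\kappa_n[u])_{S\in\cS_m,\,u\in\mathcal U_S}$ with $n\ge m$ form a bounded subset of a finite-dimensional space. So there is a finite set $\mathcal I_m$ of integers $n\ge m$ such that, for every Furstenberg measure $\kappa$, some $n\in\mathcal I_m$ satisfies
\begin{equation}\label{eq approx}
\sum_{u\in\mathcal U_S}|\kappa_n[u]-\kappa[u]|\le\frac1m\qquad\text{for all }S\in\cS_m.
\end{equation}
Let $\fT$ be the family of Lemma \ref{lem thin}(b) for $N_m=\max_{n\in\mathcal I_m}|P_n|$. Let $\fQ$ consist of all coarsenings of the partitions $\langle J_m\rangle\vee\cQ$, where $m\ge1$ and $\cQ\in\fT\cup\{\cQ_D\}$. This family is thin, and we apply Proposition \ref{prop main} to it.

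Every non-empty open set $U\subset X$ meets $\pi(Z_\infty)$. By (ii) there are $z_U\in Z$ and a set $J_U$ among the $J_m$ such that, for $w\in\Xi$ and $g\in G$,
\begin{equation}\label{eq anchor}
(\sigma^gw)|_{J_U}=\iota(z_U)|_{J_U}\quad\Longrightarrow\quad\sigma^g\Phi(w)\in U.
\end{equation}
If $w$ is uncolored and has its partition in $\fT\cup\{\cQ_D\}$, let $w^U$ be obtained by removing the sites of $J_U$ from their cells and making $J_U$ a new cell, with the values of $\iota(z_U)$. Then $w^U\in\Xi$ and $\Phi(w^U)\in U$.

\medskip\noindent{\it Topological mixing.}
Let $U,U'$ be non-empty open sets. For all but finitely many $g$, the set $J_{U'}g$ is disjoint from $J_U$. For such $g$, take $w=\iota(T^{g^{-1}}z_{U'})$. Then $\Phi(w^U)\in U$, and $\sigma^g\Phi(w^U)\in U'$ by \eqref{eq anchor}.

\medskip\noindent{\it Proof of {\rm(b)}.}
Under $\pi_*\mu$, the law of the value at $e$ has at most countably many atoms, while $Z$ is uncountable. So there is a non-empty proper clopen set $V_0\subset Z$ such that the set $V$ of $x\in X$ whose value at $e$ lies in $V_0$ has measure less than $\delta$. Given $b$, take an uncolored $w$ with partition $\cQ_D$ whose value at $g\in D$ lies in $V_0$ exactly when $b(g)=1$. By (i), the point $\Phi(w)$ realizes $b$ on $D$, and the point $\Phi(w^U)\in U$ realizes $b$ on $D\setminus J_U$.

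\medskip\noindent{\it Proof of {\rm(a)}.}
Let $\nu=\rho(\,\cdot\times\Omega_1)\in\cN(Z)$, where $\rho$ projects to the Furstenberg measure $\kappa$. Fix $f\in C(X)$ with $0\le f\le1$, a non-empty open set $U$, a number $\eps>0$ and an integer $n_0$. We will find $x\in U$ and $n\ge n_0$ with
\begin{equation}\label{eq goal}
A_nf(x)\ge\int f\circ\pi\,d\nu-5\eps .
\end{equation}
Since $\nu\ll\mu$, we can choose $k$ so that $\nu(Z_k)>1-\eps$ and $|f(x)-f(x')|\le\eps$ whenever $\dist(x,x')\le1/k$. Put $\varphi=\one_{Z_k}\cdot f\circ\pi$. Choose $m\ge\max(n_0,1/\eps)$ so that $\eps_m(L_k)\le\eps$ and $|L_k||J_U|\le\eps|P_n|$ for all $n\ge m$. Finally, choose $n\in\mathcal I_m$ satisfying \eqref{eq approx}.

By amenability, there is a random partition $\cT$ with translation-invariant law that takes values in the closure of the set of right translates of $\cT_m$. Let $C(g)$ be its cell through $g$. Since $C(g)\subset H_mg$, any finitely many cells of $\cT$ are tiles of a single right translate of $\cT_m$. The law of $S(g)=C(g)g^{-1}\in\cS_m$ does not depend on $g$. Taking expectations in \eqref{eq boundary}, we get
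\begin{equation}\label{eq prob}
\mathbb P\bigl(L_kg\not\subset C(g)\bigr)\le\eps\qquad\text{for every }g\in G.
\end{equation}

For a non-zero finite pattern $u$, define a probability on $Z$ by $\rho_u=\rho(\,\cdot\times[u])/\kappa[u]$, with $\rho_u=\mu$ if $\kappa[u]=0$. By invariance, $T^g_*\rho_u=\rho_{u'}$ whenever $\sigma^g[u]=[u']$. Also,
\begin{equation}\label{eq total}
\sum_{u\in\mathcal U_S}\kappa[u]\,\rho_u=\nu\qquad\text{for every }S\in\cS_m.
\end{equation}
Given $\cT$, for each cell $C$ that meets $P_n$ draw a point $z_C$ with law $\rho_u$, where $u=\one_{P_n}|_C$. Let $w$ be the uncolored patchwork formed by these cells, with values $\xi(g)=T^gz_C$ on $C$, and by one more cell carrying an arbitrary orbit. Its partition lies in $\fT$, because $|P_n|\le N_m$.

For $g\in P_n$, the conditional law of $\xi(g)$ given $\cT$ is $\rho_u$ with $u=(\sigma^g\one_{P_n})|_{S(g)}$. Therefore, by \eqref{eq approx} and \eqref{eq total},
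\begin{align*}
\mathbb E\Bigl[\frac1{|P_n|}\sum_{g\in P_n}\varphi(\xi(g))\Bigr]
&=\sum_{S\in\cS_m}\mathbb P(S(e)=S)\sum_{u\in\mathcal U_S}\kappa_n[u]\int\varphi\,d\rho_u\\
&\ge\int\varphi\,d\nu-\frac1m\ \ge\ \int f\circ\pi\,d\nu-2\eps .
\end{align*}
Call $g\in P_n$ {\it interior} if $L_kg\subset C(g)\setminus J_U$. By \eqref{eq prob} and the choice of $m$, the expected proportion of non-interior sites in $P_n$ is at most $2\eps$. So for some outcome
$$\frac1{|P_n|}\sum_{g\text{ interior}}\varphi(\xi(g))\ge\int f\circ\pi\,d\nu-4\eps .$$
Fix this outcome and put $x=\Phi(w^U)\in U$. If $g$ is interior, then $\sigma^gw^U$ agrees with $\iota(\xi(g))$ on $L_k$. Hence $f(\sigma^gx)\ge\varphi(\xi(g))-\eps$: this follows from (ii) if $\xi(g)\in Z_k$, and is trivial otherwise. Since $f\ge0$, we obtain \eqref{eq goal}.

By rescaling, it follows that for every $f\in C(X)$, every $t<\sup_{\nu\in\cN(Y)}\int f\,d\nu$ and every $n_0$, the open set
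\begin{equation}\label{eq open}
\{x\in X\,;\,A_nf(x)>t\text{ for some }n\ge n_0\}
\end{equation}
is dense.

If $Y$ has finite entropy, we now replace $X$ by the subshift of its names with respect to $\beta\vee\{V,X\setminus V\}$. By (iii), this factor is still a model of $Y$. It inherits strict ergodicity, topological mixing, property (b) and the density of the sets \eqref{eq open}.

Intersect the sets \eqref{eq open} over all $n_0$, all admissible rational $t$ and a countable dense set of functions $f$. Both sides of the first inequality in (a) are $1$-Lipschitz in $f$, so it holds on this residual set for all $f$. The second inequality is the first one for $-f$. If there is no sparse part, Lemma \ref{lem limit} gives the reverse inequalities at every point.

Finally, suppose that $|P_n\cap hP_n|=o(|P_n|)$ for all $h\neq e$. The only Furstenberg measure is then $\sum_g\delta_{\sigma^g\one_{\{e\}}}$. For any probability $\nu\ll\mu$, the measure $\rho=\sum_gT^g_*\nu\times\delta_{\sigma^g\one_{\{e\}}}$ shows that $\nu\in\cN(Y)$. The invariant measure of $X$ has full support, so the supremum and the infimum in (a) are $\max f$ and $\min f$. Theorem \ref{thm model} is proved.

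\section{Proof of Theorems \ref{thm Zd}, \ref{thm criterion}, \ref{thm analytic} and \ref{thm recurrence}}

\subsection{Proof of Theorem \ref{thm criterion}}

The implication (a)$\Rightarrow$(b) is immediate. Under (b), there are points $x_n$ for which the measures $\nu_n$ of Lemma \ref{lem limit} have a limit point other than $\mu$. If there is no sparse part, this limit point lies in $\cN(Y)$. This gives (c).

Assume (c). Suppose first that $\cN(Y)$ contains some $\nu\ne\mu$, and take the model of Theorem \ref{thm model} with $D=\emptyset$. Some clopen set $V$ has $t:=\nu(V)>\mu(V)$. By part (a) of that theorem, on a residual set
\begin{equation}\label{eq diverge}
\liminf_{n\to\infty}A_n\one_V(x)\le\mu(V)<t\le\limsup_{n\to\infty}A_n\one_V(x).
\end{equation}

Suppose now that $D$ is a sparse part, and put $t=\limsup|D\cap P_n|/|P_n|$. Apply Theorem \ref{thm model} with $\delta=t$. By part (b) with $b\equiv1$, the $G_\delta$ set where $\limsup A_n\one_V\ge t$ is dense. By part (a) and the fact that $\mu\in\cN(Y)$, we again get \eqref{eq diverge} on a residual set. In both cases the model is a subshift if the entropy is finite.

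\subsection{Proof of Theorem \ref{thm Zd}}

Properties (I) and (II) exclude each other. Suppose that $P$ has no sparse part and correlates with no totally ergodic action. The measure of a totally uniquely ergodic action is totally ergodic, so Lemma \ref{lem limit} gives (I).

Otherwise, some totally ergodic action $Y_0$, not necessarily free, satisfies condition (c) of Theorem \ref{thm criterion}. Let $Y$ be the product of $Y_0$ with the uniform Bernoulli shift on $r\ge2$ symbols. Then $Y$ is free and totally ergodic, and has entropy at least $\log r$. It still satisfies (c), since we may multiply $\rho$ by the Bernoulli measure. The previous proof gives a zero-dimensional, topologically mixing, strictly ergodic model and a clopen set $V$ such that \eqref{eq diverge} holds on a residual set. By Lemma \ref{lem total}, the model is totally strictly ergodic.

Pass to the subshift factor defined by a finite clopen partition that refines $\{V,X\setminus V\}$ and has dynamical entropy at least $\log r-1$. This factor is totally strictly ergodic and topologically mixing, and has topological entropy at least $\log r-1$. The $G_\delta$ subset of the factor defined by \eqref{eq diverge} is the image of a dense set, and so it is residual. As $r$ is arbitrary, (II) holds.

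\subsection{Proof of Theorem \ref{thm analytic}}

By Theorem \ref{thm Zd} and \eqref{eq diverge}, an infinite set $P$ has property (II) if and only if there is $x\in\{0,1\}^{\Z^d}$ with totally uniquely ergodic orbit closure such that $|P_n|^{-1}\sum_{g\in P_n}x(g)$ diverges. Total unique ergodicity here means that, for each $q\ge1$ and each finite pattern, the frequency of the pattern in $x$ along $a+q[0,N)^d$ converges as $N\to\infty$, uniformly in $a\in\Z^d$, to a limit independent of $a$. These are Borel conditions on $(P,x)$, so our family is analytic.

By a theorem of Hurewicz \cite[Section 27.B]{Ke}, the non-empty compact sets $K\subset\{0,1\}^{\mathbb N}$ that contain a sequence with infinitely many ones form a complete analytic family. We reduce this family continuously to ours.

For a binary word $s=s(0)\cdots s(n-1)$, let
$$Q(s)=\Bigl\{\sum_{j<n}\epsilon_j2^j\ ;\ \epsilon_j\in\{0,1\},\text{ and }\epsilon_j=0\text{ if }s(j)=1\Bigr\}^d\subset[0,2^n)^d.$$
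If $s'$ extends $s$, then $Q(s')$ is a disjoint union of translates of $Q(s)$ by elements of $2^n\Z^d$. Fix integers
$$r_i\ge i\Bigl(2^{d(i+1)}+\sum_{j<i}r_j2^{dj}\Bigr),\qquad i\ge1.$$
Along the positive first axis place, in this order, $r_1$ cubes of side $2$, then $r_2$ cubes of side $4$, and so on. The cubes are disjoint, and those of the $i$-th group have the form $u+[0,2^i)^d$ with $u\in2^i\mathbb N\times\{0\}^{d-1}$.

Given $K$, list the non-empty initial words of its elements as $s_1,s_2,\dots$, ordered by length and then lexicographically. We have $|s_i|\le i$ and $|s_i|\to\infty$. Let $P^K$ be the union of the {\it blocks} $u+Q(s_i)$, over all $i$ and all cubes $u+[0,2^i)^d$ of the $i$-th group. Each $s_i$ is a locally constant function of $K$, so the map $K\mapsto P^K$ is continuous.

Suppose that some $t\in K$ has infinitely many ones. Let $D$ be the union of the blocks for which $s_i$ is an initial word of $t$. For each $m$, all but finitely many points of $D$ lie in the periodic set $Q(t|_m)+2^m\Z^d$, whose density tends to zero as $m\to\infty$. So $d^*(D)=0$. If $s_i$ is an initial word of $t$ and $n$ is the right end of the $i$-th group, then $|D\cap P^K_n|\ge\frac i{i+1}|P_n^K|$. Thus $D$ is a sparse part, and $P^K$ has property (II).

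Suppose now that every $t\in K$ has finitely many ones. Let $(X,\mu,T)$ be totally uniquely ergodic, let $f\in C(X)$, and put
$$\Delta(s)=\Bigl\|\frac1{|Q(s)|}\sum_{g\in Q(s)}f\circ T^g-\int f\,d\mu\Bigr\|_\infty .$$
This quantity does not increase when $s$ is extended. If $t\in K$ has no ones from position $m$ on, then $Q(t|_n)=Q(t|_m)+2^m[0,2^{n-m})^d$ for $n\ge m$. So $\Delta(t|_n)\to0$, by unique ergodicity of the action of $2^m\Z^d$. For each $\eps>0$, the compact set $K$ is therefore covered by finitely many cylinders of words $s$ with $\Delta(s)<\eps$. It follows that $\Delta(s_i)\to0$.

The set $P_n^K$ consists of complete blocks and of a part of at most one more block. By the choice of the $r_i$, this part has $o(|P_n^K|)$ elements. Hence $A_nf\to\int f\,d\mu$ uniformly, and $P^K$ has property (I). This completes the reduction.

\subsection{Proof of Theorem \ref{thm recurrence}}

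Suppose that $d^*(P)=0$. As in \cite{Li}, choose an infinite set $D_0$ with $d^*(D_0)=0$ that is disjoint from $P\cup\{e\}$. Apply Theorem \ref{thm model}(b) to $D=P\cup\{e\}\cup D_0$. There are uncountably many $b$ with $b(e)=1$ and $b|_P=0$. They give uncountably many points $x\in V$ such that $T^gx\notin V$ for all $g\in P$. As $V$ is open, the first assertion follows.

Suppose now that $P\subset\Z^d$ and $d^*(P)>0$. There are cubes $C_j$, with sides tending to infinity, along which the empirical measures of $\one_P$ converge to an invariant probability $\eta$ with $\eta(\Omega_1)>0$. The eigenvalues of $\eta$ form a countable subset of $\T^d$. So we can choose $\theta$ in \eqref{eq rotation} such that no $k\theta$ with $k\in\Z\setminus\{0\}$ is among them. In any joining of this rotation with $\eta$, the projection of a non-trivial character of $\T$ to $L^2(\eta)$ satisfies the eigenfunction equation for some such $k\theta$, and hence vanishes. The only joining is therefore the product.

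Let $(X,\mu,T)$ be a strictly ergodic model of the rotation, and let $x\in X$. Every limit point of the empirical measures of $(x,\one_P)$ along $(C_j)$ is a joining of $\mu$ and $\eta$. Hence, for every non-zero continuous $f\ge0$,
$$\lim_{j\to\infty}\frac1{|C_j|}\sum_{g\in P\cap C_j}f(T^gx)=\eta(\Omega_1)\int f\,d\mu>0.$$
So $\{T^gx\,;\,g\in P\}$ meets every non-empty open set, as required.

\end{document}
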